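\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\Sym}{{\bf S}}
\newcommand{\Alt}{{\bf A}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{The Fermat curve: a maximally symmetric curve of its genus\\ in almost every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fermat curve of degree $d$ has $6d^2$ automorphisms, and for $d\geq 7$ it is known to have more than any other non-singular plane curve of that degree. We compare it with all curves of its genus, plane or not, in characteristic zero. We prove that for almost every $d$ no curve of genus $(d-1)(d-2)/2$ has more than $6d^2$ automorphisms. The number of exceptional degrees up to $T$ has exact order of magnitude $T/\log T$. For almost every $d$ divisible by neither $4$ nor $9$, the Fermat curve is the only curve of its genus $g$ with at least $(8+\varepsilon)(g-1)$ automorphisms. The constant $8$ is optimal, and uniqueness fails when $9$ divides $d$. The Fermat curve is also the unique maximally symmetric curve of its genus for every prime degree $p\equiv 11 \pmod{12}$ with $p\geq 47$.
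\end{abstract}

\section{Introduction}

Throughout, a curve is non-singular, projective and irreducible, over an algebraically closed field of characteristic zero. For $g\geq 2$, let $N(g)$ be the largest order of the automorphism group of a curve of genus $g$. By the theorems of Hurwitz \cite{hur}, Accola \cite{acc} and Maclachlan \cite{mac},
\[
8(g+1)\leq N(g)\leq 84(g-1).
\]
Between these bounds $N(g)$ is very irregular. Its value is known when $g-1$ is prime, see \cite{acc,bj}, and Larsen \cite{lar} showed that the genera attaining the upper bound are about as rare as cubes.

Among plane curves the maximum is known. For $d\geq 4$, the Fermat curve $F_d$ of equation $x_0^d+x_1^d+x_2^d=0$ has genus
\[
g_d=(d-1)(d-2)/2
\]
and exactly $6d^2$ automorphisms \cite{tze}. Pambianco \cite{pam}, completing earlier work in low degree, proved that for $d\neq 4,6$ every other non-singular plane curve of degree $d$ has fewer; see also Harui \cite{har}. Yang, Yu and Zhu \cite{yyz} and Esser and Li \cite{el} obtained the corresponding result for hypersurfaces of any dimension. All these proofs use the embedding, which makes the group linear.

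Here we drop the embedding. The competitors of $F_d$ are now all curves of genus $g_d$, and the Hurwitz bound allows them $42d(d-3)$ automorphisms, nearly seven times $6d^2$. Nevertheless the Fermat curve almost always attains the maximum.

\begin{theorem}\label{main}
The equality $N(g_d)=6d^2$ holds for a set of integers $d$ of density one. More precisely, there are constants $c_1,c_2>0$ such that, for all large $T$,
\[
c_1\frac{T}{\log T}\leq \#\{4\leq d\leq T:\ N(g_d)>6d^2\}\leq c_2\frac{T}{\log T}.
\]
\end{theorem}

We say that a curve of genus $g_d$ is of \emph{Fermat type} if a group acts on it with signature $(2,3,2d)$. Such a group has order $6d^2$, and $F_d$ is an example. The upper bound in Theorem \ref{main} comes from the following gap theorem.

\begin{theorem}\label{gap}
Let $\varepsilon>0$. For all but $O_\varepsilon(T/\log T)$ integers $4\leq d\leq T$, the following holds. If $X$ has genus $g_d$ and $|\Aut(X)|\geq(8+\varepsilon)(g_d-1)$, then $\Aut(X)$ has signature $(2,3,2d)$ and order $6d^2$.
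\end{theorem}

One cannot take $\varepsilon=0$, because of the Accola--Maclachlan curves with $8(g+1)$ automorphisms. Our next result describes the curves that survive.

\begin{theorem}\label{unique}
\begin{itemize}
\item[\rm(1)] If $d\geq 7$ is divisible by neither $4$ nor $9$, then $F_d$ is the only curve of Fermat type of genus $g_d$.
\item[\rm(2)] If $9$ divides $d$, there is a curve of Fermat type of genus $g_d$ not isomorphic to $F_d$.
\item[\rm(3)] Let $h\geq 4$. For all but $O(Th^{-1/4})$ integers $h<d\leq T$, every curve of Fermat type of genus $g_d$ is a Galois cover of degree $j^2$ of $F_{d/j}$, for some divisor $j\leq h$ of $d$.
\end{itemize}
\end{theorem}

We do not determine the full list of curves of Fermat type when $4$ or $9$ divides $d$. Nor do we describe the exceptional degrees of Theorem \ref{main} explicitly, but we exhibit an infinite family containing none of them.

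\begin{theorem}\label{prime}
Let $p\geq 47$ be a prime with $p\equiv 11\pmod{12}$. Every curve of genus $g_p$ not isomorphic to $F_p$ has fewer than $6p^2$ automorphisms.
\end{theorem}

For an arbitrary curve there is no list of possible groups $G$, so we work with the factorization of $|G|$ instead. By the classification of finite simple groups, the non-abelian composition factors contribute a number from a sparse set, see Lemma \ref{sparse}. Among the other primes, those dividing $|G|$ exactly once satisfy a congruence, see Lemma \ref{cong}, and for signature $(2,3,m)$ those dividing $m$ occur in $|G|$ at least twice, see Proposition \ref{square}. If the primes of the first kind account for most of $|G|$, a sieve shows that $d$ is rare. In the opposite case the Riemann--Hurwitz formula leads to an equation of Pell type in $d$ and $m$. This equation has few solutions unless it degenerates, and it degenerates exactly when $m=2d$.

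Several ingredients come from earlier work. Congruences like that of Lemma \ref{cong} appear in \cite{acc,bj}, and the scarcity of orders of simple groups is exploited in \cite{lar}. Young \cite{you} and Conder, Verret and Young \cite{cvy} proved that the orders of the finite quotients of a fixed triangle group have density zero. That does not settle our question, since the genera $g_d$ already have density zero and the signature varies with $d$. The induction in Proposition \ref{square} is modelled on Lucchini's \cite{luc}; for earlier inequalities between the level and the index of normal subgroups of the modular group see \cite{ms}. The use of Pell equations to count large divisors of a quadratic goes back to Estermann \cite{est}. Lemma \ref{twins} is a variant of the theorem of Hooley \cite{hoo} and Indlekofer \cite{ind} on pairs of sums of two squares.

Section \ref{prem} gathers the facts on signatures, finite groups and sieves that we need. Section \ref{crit} studies one prime divisor of $|G|$ at a time. Theorems \ref{main} and \ref{gap} are proved in Section \ref{mainpr}, Theorem \ref{unique} in Section \ref{equal}, and Theorem \ref{prime} in Section \ref{primes}. General references are \cite{jw} for group actions on curves and \cite{hup} for finite groups.

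\section{Preliminaries}\label{prem}

By the Lefschetz principle we work over the complex numbers. The letter $\ell$ denotes a prime, and $n_\ell$ is the largest power of $\ell$ dividing $n$.

Let a group $G$ act faithfully on a curve $X$ of genus $g\geq 2$. Let $X/G$ have genus $g'$, and let $m_1\leq\dots\leq m_k$ be the ramification indices over the branch points, called the \emph{periods}. Then
\begin{equation}\label{rh}
2g-2=\mu|G|,\qquad \mu=2g'-2+\sum_{i=1}^k\Big(1-\frac1{m_i}\Big).
\end{equation}
The two smallest values of $\mu$ are $1/42$ and $1/24$. Note that $2g_d-2=d(d-3)$. When $g'=0$ we call $(m_1,\dots,m_k)$ the \emph{signature}. By Riemann's existence theorem, $G$ acts with this signature if and only if it has generators of orders $m_1,\dots,m_k$ with product $1$.

\begin{lemma}\label{sig}
If $\mu<1/4$, then $g'=0$ and the signature is $(2,2,2,3)$ or a triple. For each $\varepsilon>0$, the set $\Sigma_\varepsilon$ of signatures with $\mu\leq 2/(8+\varepsilon)$ that are not of the form $(2,3,m)$ is finite.
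\end{lemma}

\begin{proof}
The first claim is immediate from (\ref{rh}). A triple with $\mu>0$ and $(m_1,m_2)\neq(2,3)$ has $1/m_1+1/m_2\leq 3/4$, so that $1/m_3\geq 1/4-\mu$.
\end{proof}

Let $\Gamma=\langle x,y\mid x^2=y^3=1\rangle$ be the modular group, and let $z=xy$. We use the same letters for the images of elements in a finite quotient $G=\Gamma/K$, and call the order of $z$ in $G$ the \emph{level} of $G$. Every abelian quotient of $\Gamma$ has order dividing $6$. The normal closure of $z$ is $\Gamma$, and therefore
\begin{equation}\label{central}
\text{a normal subgroup of $G$ contained in $\langle z\rangle$ is central.}
\end{equation}
An action of signature $(2,3,m)$ corresponds to a quotient $\Gamma/K$ of level $m\geq7$. The subgroup $K$ determines the curve, and an inclusion $K\subset K'$ gives a Galois cover with group $K'/K$.

Let $\Delta=\Gamma(2)$ be the normal closure of $z^2$. It is the only normal subgroup of $\Gamma$ with quotient $\Sym_3$. There are conjugates $A,B,C$ of $z^2$ with $ABC=1$ such that $\Delta$ is free on $A,B$. Conjugation by $\Gamma$ permutes their classes in $\Lambda=\Delta/\Delta'\cong\Z^2$, and $y$ permutes them cyclically. Let $\Delta_n\subset\Delta$ be the preimage of $n\Lambda$; its index in $\Gamma$ is $6n^2$. The group $\Aut(F_d)=\Z_d^2\rtimes\Sym_3$ has signature $(2,3,2d)$, and $F_d$ corresponds to $K=\Delta_d$.

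We turn to finite groups. A group is $\ell$-solvable if $\ell$ divides the order of none of its non-abelian composition factors. We use the Hall--Higman lemma: if $G$ is $\ell$-solvable and $O_{\ell'}(G)=1$, then $O_\ell(G)$ contains its own centralizer.

\begin{lemma}\label{vdo}
Let $L$ be a non-abelian simple group with an element of order $n\geq5$. Then $|L|\geq n(n^2-1)/2$. If $L$ is not isomorphic to any $PSL(2,q)$, then $|L|>n^3$.
\end{lemma}

\begin{proof}
The second claim is a case of Vdovin's theorem \cite{vdo}, which gives $|L|>|H|^3$ for every abelian subgroup $H$ of such a group. In $PSL(2,q)$, either $n\leq q$ and $|L|\geq q(q^2-1)/2$, or $q$ is even, $n=q+1$ and $|L|=n(n-1)(n-2)$. The first claim follows in both cases.
\end{proof}

\begin{lemma}\label{cyc}
If $G$ has a cyclic Sylow $\ell$-subgroup $P$ and is not $\ell$-solvable, then exactly one composition factor of $G$ has order divisible by $\ell$, and it is non-abelian.
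\end{lemma}

\begin{proof}
This is well known. Suppose that $H$ is normal in $G$ and that $\ell$ divides both $|H|$ and $|G/H|$. Then $H\cap P\subset\Phi(P)$, so $H$ is $\ell$-nilpotent by Tate's theorem \cite[IV.4.7]{hup}. Hence $G/O_{\ell'}(H)$ has a normal subgroup of order $\ell$. Its centralizer has abelian quotient, and is $\ell$-nilpotent by Burnside's transfer theorem. Thus $G$ is $\ell$-solvable, a contradiction. So only one chief factor has order divisible by $\ell$. It is non-abelian, and it is simple because $P$ is cyclic.
\end{proof}

Let $\cS$ be the set of all products of orders of non-abelian finite simple groups, including the empty product. For a positive integer $Q$, let $\cU_Q$ be the set of integers $stc$, where $s\in\cS$, every prime factor of $t$ divides $Qs$, and every prime factor of $c$ occurs in $c$ with exponent at least $3$.

\begin{lemma}\label{sparse}
The series $\sum_{u\in\cU_Q}u^{-\sigma}$ converges for every $\sigma>1/3$.
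\end{lemma}

\begin{proof}
There are boundedly many simple groups of Lie type of given rank $n$ over a given field $\F_q$, and their orders are $\gg q^{\max(3,n)}$. By the classification, the sum of $|L|^{-\sigma}$ over all non-abelian simple groups converges for every $\sigma>1/3$. Hence so does $\sum_{s\in\cS}s^{-\sigma}\leq\prod_L(1-|L|^{-\sigma})^{-1}$. The sum of $c^{-\sigma}$ also converges. Finally, for given $s$, the sum of $t^{-\sigma}$ is $\prod_{\ell\mid Qs}(1-\ell^{-\sigma})^{-1}$, which is $O(s^\eta)$ for every $\eta>0$.
\end{proof}

The last two lemmas are standard results of number theory.

\begin{lemma}[{\cite{est}, \cite[Lemma 3.5]{vw}}]\label{pell}
Let $a,b,c$ be non-zero integers and $\eta>0$. The equation $aU^2+bV^2=c$ has $O_\eta((|abc|Y)^\eta)$ solutions in integers $1\leq U,V\leq Y$.
\end{lemma}

\begin{lemma}\label{sieve}
Let $2\leq Y\leq J$. From $J$ consecutive integers remove $\omega(\ell)\leq\min(2,\ell-1)$ residue classes modulo each prime $\ell\leq Y$. Let $S$ be the number of integers left, and put $V(Y)=\prod_{\ell\leq Y}(1-\omega(\ell)/\ell)$.
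\begin{itemize}
\item[\rm(1)] $S\ll JV(Y)$, with an absolute constant.
\item[\rm(2)] Suppose that the function $\omega$ is fixed, and that
\[
\frac{V(Y_1)}{V(Y_2)}\leq\frac{\log Y_2}{\log Y_1}\Big(1+O\Big(\frac1{\log Y_1}\Big)\Big)\qquad(2\leq Y_1\leq Y_2).
\]
If $0<\eta\leq1/10$, $Y=J^{1/2-\eta}$, and $J$ is large in terms of $\eta$, then $S\geq\eta JV(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is Brun's upper bound \cite[Theorem 2.2]{hr}. For (2) apply the linear sieve \cite{iwa} with level $J/(\log J)^3$. The remainder for a modulus is at most its number of divisors, so the remainders add up to $O(J/(\log J)^2)=o(JV(Y))$. We obtain $S\geq(f(s)-o(1))JV(Y)$, where $s=2/(1-2\eta)$, $f(s)=2e^{\gamma}s^{-1}\log(s-1)$ and $\gamma$ is Euler's constant. Here $f(s)>2\eta$.
\end{proof}

\section{Criteria for the prime divisors of a large automorphism group}\label{crit}

In this section we study a prime $\ell$ for which the group is $\ell$-solvable, first when $\ell$ divides no period and then when it divides the level.

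\begin{lemma}\label{cong}
To each signature with $\mu<1/4$ one can attach $e\in\{3,4,5\}$, with $e\neq5$ if $\mu<1/6$, so that the following holds. If $G$ acts with this signature, $G$ is $\ell$-solvable, $|G|_\ell=\ell$, and $\ell$ divides no period, then $\ell\equiv1\pmod e$.
\end{lemma}

\begin{proof}
The group $G/O_{\ell'}(G)$ has a self-centralizing normal subgroup of order $\ell$. It is therefore a group of affine maps $t\mapsto at+b$ of $\F_\ell$ containing the translations. Take generators of $G$ of orders $m_i$ with product $1$, and let $a_i\in\F_\ell^*$ be the multipliers of their images. Then $a_i^{m_i}=1$ and $\prod a_i=1$. If $a_i=1$, the image of the $i$-th generator is trivial, because $\ell\nmid m_i$. If at most two images were non-trivial, they would generate a cyclic group of order prime to $\ell$. So at least three $a_i$ differ from $1$.

This is impossible for $(2,2,2,3)$: there $a_4^2=a_4^3=1$, so $a_1=a_2=a_3=-1$ and the product is $-1$. Thus the signature is a triple and no $a_i$ equals $1$. Since $\mu<1/4$, either $m_1=3$, or $m_1=2$ and $m_2\leq7$. If $m_1=3$, take $e=3$. If $m_1=2$, then $a_1=-1$ and $a_2\neq\pm1$. Take $e=3$ for $m_2=3,6$, and $e=4$ for $m_2=4$. For $m_2=5,7$, the element $a_3=-a_2^{-1}$ has order $2m_2$, so $m_3\geq2m_2$. This excludes $m_2=7$. For $m_2=5$ it gives $\mu\geq1/5$, and we take $e=5$. For signatures admitting no such prime, take $e=3$.
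\end{proof}

\begin{proposition}\label{square}
Let $G$ be a finite quotient of $\Gamma$ of level $m$, and let $\ell\geq5$. Let $S$ be an $\ell$-solvable normal subgroup such that the Schur multiplier of $G/S$ has order prime to $\ell$. Then
\[
|S|_\ell\geq|S\cap\langle z\rangle|_\ell^{\,2}.
\]
In particular, $|G|_\ell\geq m_\ell^2$ if $G$ is $\ell$-solvable.
\end{proposition}

\begin{proof}
We use induction on $|S|$, and may suppose that $\ell$ divides $|S\cap\langle z\rangle|$. If $V\subset S$ is normal in $G$, passing to $G/V$ divides $|S|$ by $|V|$ and divides $|S\cap\langle z\rangle|$ by $|V\cap\langle z\rangle|$. So we may assume $O_{\ell'}(S)=1$. Then $R=O_\ell(S)$ contains its centralizer in $S$.

Suppose that $R$ is cyclic. Then $G/C_G(R)$ is abelian, so its order divides $6$. As $S/R$ embeds in this group, $R$ is the Sylow $\ell$-subgroup of $S$. Its subgroup of order $\ell$ therefore lies in $\langle z\rangle$, and is central by (\ref{central}). An automorphism of $R$ of order prime to $\ell$ which is trivial on that subgroup is trivial. Hence $R$ is central and $S=R$. Moreover $R\subset G'$, since $|G/G'|$ divides $6$. Thus $R$ is a quotient of the Schur multiplier of $G/S$, a contradiction.

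So $R$ is not cyclic. As $\ell$ is odd, $R$ has a normal subgroup $\Z_\ell\times\Z_\ell$, and this lies in the second centre $Z_2(R)$. Since $Z_2(R)$ has class at most $2$, its elements of order dividing $\ell$ form a subgroup $V$, which is normal in $G$. We have $|V|\geq\ell^2$ and $|V\cap\langle z\rangle|\leq\ell$, and we conclude by induction.
\end{proof}

Equality forces the presence of a Fermat curve.

\begin{proposition}\label{rigid}
Let $\ell\geq5$ and $a\geq1$, and let $G=\Gamma/K$ be a finite $\ell$-solvable group of level $m$. If $m_\ell=\ell^a$ and $|G|_\ell=\ell^{2a}$, then $K\subset\Delta_{\ell^a}$.
\end{proposition}

\begin{proof}
We use induction on $a$, and may assume $O_{\ell'}(G)=1$. Let $Z_0$ be the subgroup of order $\ell$ of $\langle z\rangle$. The previous proof gives a normal subgroup $V$ of exponent $\ell$ and order at least $\ell^2$. Proposition \ref{square}, applied to $G/V$, shows that $|V|=\ell^2$ and $Z_0\subset V$. For the same reason,
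\begin{equation}\label{only}
\text{no subgroup of order $\ell$ other than $Z_0$ is normal in $G$.}
\end{equation}
If $a=1$, put $E=G$. If $a\geq2$, the induction hypothesis for $G/V$ shows that $\Delta_{\ell^{a-1}}$ contains the preimage of $V$, and we put $E=\Delta_{\ell^{a-1}}/K$. In both cases $E$ is normal in $G$ and $V$ is its Sylow $\ell$-subgroup. Write $E=V\rtimes H$. The group $H$ acts faithfully on $V$, because $O_{\ell'}(E)=1$.

Suppose first that $Z_0$ is normal, hence central. Then $V=C_V(E)\times[V,E]$ by coprime action. Both factors are normal in $G$, and the first contains $Z_0$. By (\ref{only}) the second is trivial, so $H=1$. As $G$ is not an $\ell$-group, $a\geq2$. Now $P=\Delta/K$ is an $\ell$-group with $P'\subset V\subset Z_2(P)$. It has class at most $3<\ell$, and $P'$ has exponent dividing $\ell$. By the Hall--Petrescu formula, the $\ell$-th power map is an endomorphism of $P$. Put $n=\ell^{a-1}$. The elements $A^n,B^n,C^n$ are conjugate to the central element $\zeta=z^{2n}$ of order $\ell$, so they equal it. Then $1=(ABC)^n=\zeta^3$, a contradiction.

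Hence $V$ is an irreducible $G$-module, by (\ref{only}). Write it additively and let $v$ generate $Z_0$. From $zv=v$ we get $xv=yv$. Neither $x$ nor $y$ acts as a scalar, for otherwise both would preserve $Z_0$. So $x$ has eigenvalues $1,-1$. The vector $w=(x-1)v=(y-1)v$ is non-zero, and $xw=-w$. If $y-1$ had rank one, its image $\langle w\rangle$ would be invariant under $G$. Thus $y-1$ is invertible, the minimal polynomial of $y$ is $t^2+t+1$, and $\det y=1$. It follows that $z$ has eigenvalues $1,-1$. Therefore $z^2$, and with it $\Delta$, acts trivially on $V$.

If $a=1$, then $G/V$ is a quotient of $\Sym_3$ acting irreducibly on $V$, so $G/V=\Sym_3$ and $V=\Delta/K$. If $a\geq2$, then $H\subset\Delta/K$ acts trivially, so $H=1$. In both cases $P=\Delta/K$ has order $\ell^{2a}$, the subgroup $V$ is central in $P$, and $P/V$ is abelian. So $P'=\langle[A,B]\rangle$ is a submodule of $V$ of order at most $\ell$, and is trivial. Thus $P$ is abelian and generated by two elements of order $\ell^a$. Comparing orders gives $K=\Delta_{\ell^a}$.
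\end{proof}

\section{The main theorem}\label{mainpr}

We first prove Theorem \ref{gap}. Fix $\varepsilon>0$, and let $Q$ be a common multiple of $6$ and of all periods occurring in $\Sigma_\varepsilon$. Write $\cU=\cU_Q$. Until Theorem \ref{gap} is proved, $\eta$ is an arbitrarily small positive number, not always the same, and implied constants may depend on $\varepsilon$ and $\eta$.

By a \emph{large action} we mean a faithful action of a group $G$ on a curve of genus $g_d$, where $4\leq d\leq T$ and $|G|\geq(8+\varepsilon)(g_d-1)$. Its signature belongs to $\Sigma_\varepsilon$ or is $(2,3,m)$, and $|G|\leq42T^2$. We attach the following numbers to it. Let $s$ be the product of the orders of the non-abelian composition factors of $G$. Among the primes $\ell\nmid Qs$, let $r$ be the product of those with $|G|_\ell=\ell$, and $v$ the product of those with $|G|_\ell=\ell^2$. Then
\[
|G|=uv^2r,\qquad u\in\cU.
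\]
Let $w$ be the largest divisor of $v$ prime to all the periods, and put
\[
D=d(d-3)/r=\mu uv^2.
\]

\begin{lemma}\label{shape}
For every large action the following hold.
\begin{itemize}
\item[\rm(1)] There is an $e\in\{3,4,5\}$ such that all prime factors of $r$ are $\equiv1\pmod e$.
\item[\rm(2)] $rw^2$ divides $d(d-3)$. In particular $D$ is an integer.
\item[\rm(3)] If the signature is in $\Sigma_\varepsilon$, then $w=v$. If it is $(2,3,m)$, then $m=u_1v/w$ for a divisor $u_1$ of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ divide $rv$. Then $\ell\geq5$ and $G$ is $\ell$-solvable. For a signature in $\Sigma_\varepsilon$, the prime $\ell$ divides no period. For $(2,3,m)$, Proposition \ref{square} gives $m_\ell=1$ if $\ell\mid r$, and $m_\ell\leq\ell$ if $\ell\mid v$. This proves (3), and (1) follows from Lemma \ref{cong}. Every period divides $|G|/(rw^2)$, so $\mu|G|/(rw^2)$ is an integer. This is (2).
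\end{proof}

Let $\cD$ be the set of all values of $D$ that occur, for any $T$. A pair $(u,v)$ gives $O((uv)^\eta)$ values, since the signature either lies in $\Sigma_\varepsilon$ or is $(2,3,m)$ with $m\mid uv$. Also $uv^2\leq42D$, and $\sum_{u\in\cU}u^{-1/2}$ converges. Hence
\begin{equation}\label{count}
\#\{D\in\cD:\ D\leq Y\}\ll Y^{1/2+\eta}.
\end{equation}
Let $\rho(D)$ be the number of solutions of $d(d-3)\equiv0\pmod D$. This function is multiplicative and at most $6$ on prime powers, so $\rho(D)\ll D^\eta$.

\begin{lemma}\label{small}
The number of $d\leq T$ admitting a large action with $D\leq T^{3/2}$ is $O(T/\log T)$.
\end{lemma}

\begin{proof}
Fix $D\leq T^{1/2}$, the number $e$ of Lemma \ref{shape}, and one of the $\rho(D)$ classes $d_0$ modulo $D$. Write $d=d_0+Dj$ with $0\leq j\leq T/D$. A prime $\ell\nmid6D$ with $\ell\not\equiv1\pmod e$ does not divide $d(d-3)=Dr$. So $j$ avoids two classes modulo each such prime. The primes $\not\equiv1\pmod e$ fill at least half of the reduced classes modulo $e$. By Lemma \ref{sieve}(1) with $Y=T^{1/2}$ and Mertens' theorem for progressions, the number of $j$ is
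\[
\ll\frac TD\Big(\frac D{\varphi(D)}\Big)^2\frac1{\log T}.
\]
Summing over $d_0$, $e$ and $D$ gives $\ll(T/\log T)\sum_{D\in\cD}D^{-1+\eta}$, and the series converges by (\ref{count}).

The remaining values of $D$ contribute at most
\[
\sum_{D\in\cD,\ T^{1/2}<D\leq T^{3/2}}\rho(D)\Big(\frac TD+1\Big)\ll T^{3/4+\eta},
\]
again by (\ref{count}).
\end{proof}

\begin{lemma}\label{middle}
The number of $d\leq T$ admitting a large action with $D>T^{3/2}$ and $\max(u,w)>T^{1/3}$ is $O(T^{17/18+\eta})$.
\end{lemma}

\begin{proof}
By Lemma \ref{sparse}, the number of pairs $(u,v)$ with $u>T^{1/3}$ and $uv^2\leq42T^2$ is
\[
\ll T\sum_{u\in\cU,\ u>T^{1/3}}u^{-1/2}\ll T\,(T^{1/3})^{-1/6+\eta}\ll T^{17/18+\eta}.
\]
Each pair gives $O(T^\eta)$ values of $D$, and each $D>T$ gives at most $\rho(D)$ values of $d$.

Now let $w>T^{1/3}$. As $w$ is prime to $3$ and $w^2\mid d(d-3)$, we can write $w=w_1w_2$ with $w_1^2\mid d$ and $w_2^2\mid d-3$. One of $w_1,w_2$ exceeds $T^{1/6}$. The number of such $d$ is at most $2\sum_{n>T^{1/6}}T/n^2\ll T^{5/6}$.
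\end{proof}

\begin{lemma}\label{large}
For all but $O(T^{17/18+\eta})$ integers $d\leq T$, every large action with $D>T^{3/2}$ and $\max(u,w)\leq T^{1/3}$ has signature $(2,3,2d)$.
\end{lemma}

\begin{proof}
Here $uw^2\leq T<D<uv^2$, so $w\neq v$. By Lemma \ref{shape}(3), the signature is $(2,3,m)$ and $v=mw/u_1$ with $u_1\mid u$. Since $\mu=(m-6)/6m$, formula (\ref{rh}) becomes
\[
6u_1^2\,d(d-3)=urw^2\,m(m-6).
\]
With $a=3u_1^2$ and $b=2urw^2$, this reads
\begin{equation}\label{conic}
a(2d-3)^2-b(m-3)^2=9(a-b).
\end{equation}
If $a=b$, then $m=2d$. If $a\neq b$, then (\ref{conic}) has $O(T^\eta)$ solutions with $d\leq T$ and $m\leq42T^2$, by Lemma \ref{pell}.

It remains to count the pairs $(a,b)$. There are $O(T^{1/9+\eta})$ choices for $(u,u_1)$, by Lemma \ref{sparse} and the divisor bound. There are at most $T^{1/3}$ choices for $w$, and at most $T^{1/2}$ for $r=d(d-3)/D$. Finally $\frac19+\frac13+\frac12=\frac{17}{18}$.
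\end{proof}

Lemmas \ref{small}, \ref{middle} and \ref{large} cover all large actions, and so they prove Theorem \ref{gap}. Since $6d^2>12(g_d-1)$, the case $\varepsilon=1$ gives the upper bound in Theorem \ref{main}. The next two lemmas give the lower bound.

\begin{lemma}\label{beat}
Let $d=16j+4$ with $j\geq1$. If all prime factors of $R=(4j+1)(16j+1)$ are $\equiv1\pmod4$, then $N(g_d)\geq8d(d-3)>6d^2$.
\end{lemma}

\begin{proof}
Choose $i\in\Z_R$ with $i^2=-1$. The wreath product $H=\Z_4\wr\Z_2$, of order $32$, is generated by the involution $\sigma$ exchanging the two factors and a generator $\tau$ of the first factor. The element $\sigma\tau$ has order $8$. Let $H$ act on $\Z_R$ through the character $\sigma\mapsto-1$, $\tau\mapsto i$, and put $G=\Z_R\rtimes H$.

The elements $\alpha=(1,\sigma)$ and $\beta=(0,\tau)$ have orders $2$ and $4$. Since $\sigma\tau$ acts as $-i$, and $1-i+i^2-i^3=0$, we have $(\alpha\beta)^4=(0,(\sigma\tau)^4)$. So $\alpha\beta$ has order $8$. The element $\sigma\tau^2$ acts trivially, so $(\alpha\beta^2)^{32}=(32,1_H)$, which generates $\Z_R$. Hence $\alpha$ and $\beta$ generate $G$. Thus $G$, of order $32R$, acts with signature $(2,4,8)$ on a curve with $2g-2=4R=d(d-3)$. Finally $8d(d-3)>6d^2$ for $d>12$.
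\end{proof}

\begin{lemma}\label{twins}
For large $J$, the hypothesis of Lemma \ref{beat} holds for $\gg J/\log J$ integers $1\leq j\leq J$.
\end{lemma}

\begin{proof}
Fix $0<\eta\leq1/10$, let $J$ be large in terms of $\eta$, and put $Y=J^{1/2-\eta}$. In this proof the implied constants are absolute. Remove those $j$ for which $(4j+1)(16j+1)$ has a prime factor $\ell\leq Y$ with $\ell\equiv3\pmod4$. This removes one class modulo $3$ and two classes modulo each other such prime. By Mertens' theorem for progressions, Lemma \ref{sieve}(2) applies, and $\gg\eta J/\log J$ integers $j$ remain.

For a remaining $j$, each of $4j+1$ and $16j+1$ is $\equiv1\pmod4$ and less than $Y^3$. So it has zero or two prime factors $\equiv3\pmod4$, counted with multiplicity. If $j$ fails the hypothesis of Lemma \ref{beat}, one of the two numbers is therefore of the form $a\ell\ell'$, where $\ell,\ell'$ are primes,
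\[
Y<\ell\leq\ell',\qquad \ell\leq(17J)^{1/2},\qquad a\leq17J^{2\eta},
\]
and all prime factors of $a$ are $\equiv1\pmod4$.

Fix which of the two numbers it is, and fix $a$ and $\ell$. Then $j=j_0+a\ell t$, where $t$ runs over an interval of length $J/(a\ell)\geq J^{1/4}$. The prime $\ell'$ is a linear function of $t$ with leading coefficient $4$ or $16$. So $t$ avoids one class modulo each prime $3<q\leq J^{1/4}$. When $q\equiv3\pmod4$, the other number is also prime to $q$, and this excludes a second, different class. By Lemma \ref{sieve}(1) there are $\ll J/(a\ell(\log J)^{3/2})$ such $t$. Moreover
\[
\sum_\ell\frac1\ell\ll\eta,\qquad
\sum_a\frac1a\leq\prod_{q\leq17J^{2\eta},\ q\equiv1\ ({\rm mod}\ 4)}\Big(1-\frac1q\Big)^{-1}\ll(\eta\log J)^{1/2}.
\]
So $O(\eta^{3/2}J/\log J)$ of the remaining $j$ fail. For a sufficiently small fixed $\eta$, this is at most half of them.
\end{proof}

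This completes the proof of Theorem \ref{main}.

\section{The case where the curve is of Fermat type}\label{equal}

Here we prove Theorem \ref{unique}. A curve of Fermat type of genus $g_d$ is given by a quotient $G=\Gamma/K$ of order $6d^2$ and level $m=2d$. For every $\ell\geq5$ we have $|G|_\ell=m_\ell^2$.

\begin{lemma}\label{cover}
Let $s$ be the product of the orders of the non-abelian composition factors of $G$, and let $n$ be the largest divisor of $d$ prime to $6s$. If $n>1$, then $K\subset\Delta_n$. Moreover, Theorem \ref{unique}{\rm(3)} holds.
\end{lemma}

\begin{proof}
Proposition \ref{rigid} applies to each prime $\ell\mid n$, and $\Delta_n$ is the intersection of the groups $\Delta_{n_\ell}$. So $K\subset\Delta_n$, and the curve is a Galois cover of $F_n$ of degree $j^2$, where $j=d/n$.

The number $6j^2$ is a multiple of $s$ and all its prime factors divide $6s$. Hence $6j^2\in\cU_6$. If $j\leq h<d$, then $n>1$ and we have the required cover. By Lemma \ref{sparse} with $\sigma=3/8$, the number of $d\leq T$ having a divisor $j>h$ with $6j^2\in\cU_6$ is at most
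\[
T\sum_{u\in\cU_6,\ u>6h^2}(6/u)^{1/2}\ll Th^{-1/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{solv}
If $d$ is divisible by neither $4$ nor $9$, then $G$ is solvable.
\end{lemma}

\begin{proof}
Suppose not. The order of a non-abelian simple group is divisible by $4$, so $d$ is even, $m_2=4$, $|G|_2=8$ and $|G|_3\leq27$; here the subscripts denote $2$-parts and $3$-parts. There is exactly one non-abelian composition factor $L$. If $S$ is the solvable radical and $\bar G=G/S$, then $L\subset\bar G\subset\Aut(L)$.

By the classification of simple groups with abelian or dihedral Sylow $2$-subgroups \cite{gw,wal}, a non-abelian simple group with $|L|_2\leq8$ and $|L|_3\leq27$ is $PSL(2,q)$ with $q$ odd, $PSL(2,8)$, $\Alt_7$ or $J_1$. Each has an abelian outer automorphism group, and a Schur multiplier of order dividing $6$. So $|\bar G/L|$ divides $6$, and the multiplier of $\bar G$ is a $\{2,3\}$-group. Let $\bar m$ be the level of $\bar G$. Proposition \ref{square} gives $|\bar G|_\ell\leq\bar m_\ell^2$ for all $\ell\geq5$. Hence every prime $\ell\geq5$ dividing $|L|$ divides the order of the single element $z^6\in L$.

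This excludes $\Alt_7$ and $J_1$, which have no element of order $35$, and $PSL(2,27)$, which has none of order $91$. If $q$ is a power of a prime $p\geq5$, an element of $PSL(2,q)$ of order divisible by $p$ has order $p$. Then the consecutive integers $(q\pm1)/2$ have no prime factor larger than $3$, so $q\in\{5,7,17\}$. As $16$ divides $|PSL(2,17)|$, we are left with $L=PSL(2,q)$ for $q=5,7,8,9$.

For $q=7,8,9$ we have $|L|_2=8$, so $S$ and $\bar G/L$ have odd order. Then $z^3\in L$ has order divisible by $20$ or $28$, which is impossible. For $q=5$, the image of $z$ in $\bar G\subset\Sym_5$ has order $5$. Since $|S|_2\leq2$, this contradicts $4\mid m$.
\end{proof}

\begin{lemma}\label{one}
Theorem \ref{unique}{\rm(1)} holds.
\end{lemma}

\begin{proof}
Write $d=jn$, where $j\mid6$ and $n>1$ is prime to $6$. By Lemmas \ref{cover} and \ref{solv}, $K\subset\Delta_n$. Put $P=\Delta/K$ and $W=\Delta_n/K$. Then $|W|=j^2$ and $P=W\rtimes H$ with $H\cong\Z_n^2$. The automorphism group of a group of order $4$ or $9$ is a $\{2,3\}$-group. The same follows for order $36$, since such a group has a normal Sylow subgroup. Hence $P=W\times H$, and $W$ is generated by the projections of $A$ and $B$, which have order $j$.

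We claim that $W$ is abelian. Only $j=6$ needs an argument. Suppose that the Sylow $3$-subgroup $W_3$ is normal. Then $W/W_3=\Lambda/2\Lambda$ acts on $W_3$, and $y$ permutes its three involutions cyclically. So the action is trivial or faithful. In the faithful case $W_3\cong\Z_3^2$, and exactly one involution acts as $-1$. That involution is fixed by $y$, a contradiction. Thus the action is trivial and $W$ is abelian. Suppose instead that the Sylow $2$-subgroup is normal and $W$ is non-abelian. Then $W$ has a central subgroup of order $3$ with quotient $\Alt_4$. Elements of order $6$ map to involutions, and these do not generate $\Alt_4$. This proves the claim.

So $P$ is abelian and generated by two elements of order $d$. Therefore $K\supset\Delta_d$, and equality holds because both have index $6d^2$.
\end{proof}

\begin{lemma}\label{two}
Theorem \ref{unique}{\rm(2)} holds.
\end{lemma}

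\begin{proof}
Let $\Lambda_0$ be the kernel of the homomorphism $\Lambda\to\Z_3$ sending each of $A,B,C$ to $1$. Let $K_1\subset\Delta$ be the preimage of $(d/3)\Lambda_0$. It is normal in $\Gamma$ and has index $d^2/3$ in $\Delta$, and $A$ has order $d$ modulo $K_1$. Let $K_2$ be the subgroup generated by all cubes in $\Delta$. Then $\Delta/K_2$ is the non-abelian group of order $27$ and exponent $3$.

Since $3$ divides $d/3$, we have $K_1K_2=\Delta_3$. So $K=K_1\cap K_2$ has index $(d^2/3)\cdot27/9=d^2$ in $\Delta$, and $A$ has order $d$ modulo $K$. Thus $\Gamma/K$ has order $6d^2$ and level $2d$, and it defines a curve of Fermat type of genus $g_d$. If this curve were $F_d$, then $\Gamma/K\cong\Aut(F_d)$ would have an abelian normal subgroup with quotient $\Sym_3$. That subgroup could only be $\Delta/K$, which is not abelian.
\end{proof}

\section{The case where the degree is prime}\label{primes}

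We finish with Theorem \ref{prime}. Let $p\geq47$ be a prime with $p\equiv11\pmod{12}$. Let $X$ have genus $g_p$, and suppose that $G=\Aut(X)$ has order at least $6p^2$. Then $\mu\leq(p-3)/6p<1/6$. So the signature is $(2,3,m)$ with $7\leq m\leq2p$, or one of
\begin{equation}\label{list}
(2,4,m),\ 5\leq m\leq11;\qquad(2,5,m),\ 5\leq m\leq7;\qquad(3,3,4);\qquad(3,3,5).
\end{equation}

\begin{lemma}\label{psolv}
The group $G$ is $p$-solvable, and its signature is $(2,3,2p)$ or $(2,3,p+6)$.
\end{lemma}

\begin{proof}
Suppose that a non-abelian composition factor $L$ has order divisible by $p$. Since $|L|\leq42p(p-3)<p^3$, Lemma \ref{vdo} gives $L=PSL(2,q)$. If $p\nmid q$, then $q\equiv\pm1\pmod p$. For odd $q$ this gives $q\geq2p-1$. For even $q$ it gives $q\geq p+1$, as $p-1$ is not a power of $2$. In both cases $|L|>p^3$. Hence $q$ is a power of $p$, and the bound on $|L|$ gives $q=p$.

Now $p(p^2-1)/2$ divides $|G|=p(p-3)/\mu$, so $1/\mu>(p+3)/2>24$. Thus $\mu=1/42$, and $p-1$ divides $84(p-3)$, hence $168$. No prime $p\geq47$ has this property. So $G$ is $p$-solvable.

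As $p\not\equiv1$ modulo $3$ or $4$, Lemma \ref{cong} shows that we cannot have $|G|_p=p$ with $p$ dividing no period. This excludes the signatures (\ref{list}), for which the periods and the numerator of $\mu$ are less than $p$. For $(2,3,m)$ we have $(m-6)|G|=6mp(p-3)$, so $p$ must divide $m(m-6)$. Therefore $m\in\{p,p+6,2p\}$. If $m=p$, then $p-6$, being prime to $6p$, divides $p-3$, which is false.
\end{proof}

\begin{lemma}\label{last}
The signature is not $(2,3,p+6)$.
\end{lemma}

\begin{proof}
Otherwise $G$ is a quotient of $\Gamma$ of level $m=p+6$ and order $6m(m-9)$. As $m\equiv5\pmod{12}$, the group $\langle z\rangle$ is a cyclic Hall subgroup of order prime to $6$. By Proposition \ref{square}, $G$ is not $\ell$-solvable for any $\ell\mid m$.

Let $L_1,\dots,L_k$ be the composition factors whose order is not prime to $m$, and put $n_i=\gcd(m,|L_i|)$. By Lemma \ref{cyc} the $L_i$ are non-abelian, and the $n_i\geq5$ are pairwise coprime with product $m$. Hall subgroups pass to normal subgroups and to quotients, so $L_i$ has an element of order $n_i$. Lemma \ref{vdo} gives
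\[
6>\frac{|G|}{m^2}\geq\prod_{i=1}^k\frac{n_i^2-1}{2n_i}.
\]
If $k=1$, the right-hand side exceeds $6$ because $m\geq53$. If $k\geq2$, it is at least $\frac{12}5\cdot\frac{24}7>6$. Both cases are absurd.
\end{proof}

Hence $X$ is of Fermat type, and $X\cong F_p$ by Theorem \ref{unique}(1). This proves Theorem \ref{prime}.

\begin{remark}\rm
The condition $p\geq47$ omits only $p=11$ and $p=23$, and both are true exceptions. By \cite{macb}, $PGL(2,11)$ acts with signature $(2,3,10)$ and $PSL(2,23)$ acts with signature $(2,3,11)$. The genera are $45=g_{11}$ and $231=g_{23}$, and the orders are $1320>6\cdot11^2$ and $6072>6\cdot23^2$.
\end{remark}

\end{document}
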